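# Sharp End-to-End Bounds for Pauli Propagation from Operator Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Pauli propagation truncates an evolving observable after every gate. Existing bounds in terms of the operator stabilizer Rényi entropy (OSE) describe a single truncation, or require the entropy of operators that have already been truncated. We bound the error of the complete Top-$K$ algorithm by the OSE of the exact evolution. If the OSE of order $0<\alpha<1$ stays below $S$ for $T$ gates, normalized Hilbert–Schmidt error $\varepsilon$ is reached with
$$K=O_\alpha\!\left(e^{S}\,\varepsilon^{-2\alpha/(1-\alpha)}\,T^{\max\{2,\,1/(1-\alpha)\}}\right).$$
Explicit circuits show that this budget is necessary up to logarithmic factors, for every such $\alpha$. It follows that the algorithm converges at a polynomial rate if and only if an OSE of order below one stays logarithmic. For $\alpha<1/2$ it also converges in operator norm. Neither range of orders can be extended, up to the endpoint $\alpha=1/2$. With bounded OSE, estimating expectation values is BQP-hard for $\alpha>1/2$, and estimating Pauli coefficients is DQC1-hard for $\alpha\ge1$.

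## I. Introduction

Classical simulation of quantum dynamics relies on compression. Tensor networks compress states of low entanglement, and Rényi entropies of order below one certify that an accurate compressed description exists [1,2]. Pauli propagation works in the Heisenberg picture and compresses an observable by discarding Pauli strings [3,4]. It has rigorous guarantees for noisy circuits [5] and for random circuits [6].

For a fixed noiseless circuit, a natural measure of compressibility is the OSE of Dowling, Kos and Turkeshi [7]. Shao, Cheng and Liu [8] proved that an OSE of order $\alpha<1$ controls the error of keeping the $K$ largest coefficients of an operator. Wang and Li [9] extended this to the operator norm for $\alpha<1/2$.

These theorems truncate a given operator once. The algorithm truncates after every gate and never sees the exact operator. Its errors create spurious Pauli terms, which can displace genuine terms and so cause further errors. The cumulative bound of Ref. [9] is accordingly stated through the entropies of the algorithm's own iterates. Likewise, certificates based on discarded weight [10] are available only after a run. None of these results shows that low OSE of the physical evolution makes the algorithm succeed.

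In this work, we prove that it does, and we determine the cost.

1. Repeated truncation multiplies the single-truncation budget of Ref. [8] by at most $O_\alpha(T^{\kappa})$, where $\kappa=\max\{2,1/(1-\alpha)\}$ (Theorem 1). This gives a two-sided characterization of polynomial convergence and an operator-norm guarantee.
2. The exponent $\kappa$ is optimal (Theorem 2). In particular, no budget that depends only on the OSE and the target error is sufficient.
3. At larger Rényi orders the obstruction is computational and applies to every classical algorithm (Theorem 3).

The closest dynamical guarantee is due to Facelli, Fawzi and Fawzi [11]. They show that propagation with degree truncation finds a good low-degree approximation whenever one exists. Degree truncation projects onto a fixed subspace, whereas Top-$K$ truncation is nonlinear and discontinuous. Our treatment of this nonlinearity builds on an idea from compressed sensing: keeping $K$ terms expands the distance to a $k$-sparse vector by a factor of at most $1+O(\sqrt{k/K})$ [12]. Combining that fact with the triangle inequality gives only the exponent $2/(1-\alpha)$, so we use a finer estimate.

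Sec. II fixes the algorithm, Sec. III gives the error bounds, Sec. IV presents the hard circuits, and Sec. V concludes. Proofs are in the appendices.

## II. Pauli Propagation with Top-$K$ Truncation

For a Hermitian operator $A=\sum_P a_PP$ on $n$ qubits, let $\|A\|=(\sum_Pa_P^2)^{1/2}$ be the normalized Hilbert–Schmidt norm. The operator norm satisfies $\|A\|_\infty\le\sum_P|a_P|$.

The gates are Pauli rotations $G=e^{-i\theta P/2}$, with generator $P$ and angle $\theta$. They act on a Pauli string $Q$ by
$$G^\dagger QG=\begin{cases}Q,&[P,Q]=0,\\ \cos\theta\,Q+\sin\theta\,(iPQ),&\{P,Q\}=0.\end{cases}\tag{1}$$
Each gate therefore acts orthogonally on coefficient vectors.

Let $\|O_0\|=1$, and number the $T$ gates in the order in which they act on the observable. The exact, truncated and rescaled operators are
$$O_s=G_s^\dagger O_{s-1}G_s,\qquad \widetilde O_s=\mathrm{Top}_K\big(G_s^\dagger\widetilde O_{s-1}G_s\big),\qquad \widehat O_s=\frac{\widetilde O_s}{\|\widetilde O_s\|},\tag{2}$$
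with $\widetilde O_0=O_0$. The map $\mathrm{Top}_K$ keeps the $K$ coefficients of largest magnitude and breaks ties arbitrarily.

This is Algorithm 1 of Ref. [8]. For $N$ Trotter steps of a Hamiltonian with $N_H$ Pauli terms, $T=NN_H$. If $O_0$ has at most $K$ terms, the cost is $O(nKT)$ arithmetic operations.

A bound $\|\widehat O_T-O_T\|\le\varepsilon$ controls every Pauli coefficient, and hence infinite-temperature correlations. It also bounds the root-mean-square error of expectation values over any ensemble of states whose average is maximally mixed [5].

## III. Analytical Bounds

**Definition 1** (OSE [7]). For $O=\sum_Pc_PP$ with $\|O\|=1$,
$$\mathcal S^\alpha(O)=\frac1{1-\alpha}\ln\sum_P|c_P|^{2\alpha},\qquad \mathcal S^1(O)=-\sum_Pc_P^2\ln c_P^2 .$$
This quantity is nonincreasing in $\alpha$.

For $0<\alpha<1$, an entropy bound $S$ and a target error $\varepsilon$, define
$$K_*=e^{S}\varepsilon^{-2\alpha/(1-\alpha)},\qquad \kappa=\max\Big\{2,\frac1{1-\alpha}\Big\}.\tag{3}$$
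By Ref. [8], $O_\alpha(K_*)$ terms suffice for one truncation of an operator with $\mathcal S^\alpha\le S$.

Our starting point is a bound on how much one truncation can increase an error that is already present. In the lemma, $c$ is the exact coefficient vector and $y$ is its approximation before truncation.

**Lemma 1.** Let $c,y$ be real vectors with $\|y-c\|_2\le\varepsilon$, and let $K\ge100k>0$. Suppose the indices split into sets $I_1,I_2,I_3$ with
$$|I_1|\le k,\qquad \|c_{I_2}\|_1\le\varepsilon\sqrt k,\qquad \|c_{I_3}\|_2\le w\le\varepsilon .$$
Then
$$\|\mathrm{Top}_K(y)-c\|_2^2\le\|y-c\|_2^2+10\,\varepsilon^2\sqrt{k/K}+w^2.\tag{4}$$

No sparsity or entropy assumption is made on $y$. The lemma can therefore be iterated using information about the exact evolution alone.

**Theorem 1.** Let $0<\alpha<1$ and $0<\varepsilon\le1$. Suppose $\mathcal S^\alpha(O_s)\le S$ for $1\le s\le T$. If
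$$K\ge100\,(2T)^{\kappa}K_*,\tag{5}$$
then for every $s\le T$,
$$\|\widetilde O_s-O_s\|\le\varepsilon\sqrt{s/T},\qquad \|\widehat O_s-O_s\|\le\sqrt2\,\varepsilon .$$

The dependence on $S$ and $\varepsilon$ is the same as for a single truncation. The theorem also covers truncation at a fixed threshold and the bucket-based selection of Ref. [8] (see Appendix B).

Together with a standard inverse estimate of nonlinear approximation [13], Theorem 1 characterizes when the algorithm converges.

**Corollary 1.** For a family of $n$-qubit circuits with $T=\mathrm{poly}(n)$, the following are equivalent.

(a) For some fixed $0<\alpha<1$, $\max_{1\le s\le T}\mathcal S^\alpha(O_s)=O(\log n)$.

(b) For some fixed $a>0$ and some integer $M=\mathrm{poly}(n)$, we have $\|\widetilde O_s-O_s\|^2\le(M/K)^a$ for all $1\le s\le T$ and all $K\ge M$.

Statement (a) implies (b) with $a=(1-\alpha)/\alpha$. Statement (b) implies (a) for every $\alpha$ with $1/(1+a)<\alpha<1$.

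Below order $1/2$, the guarantee holds for every input state.

**Corollary 2.** Let $0<\alpha<1/2$, and suppose $\mathcal S^\alpha(O_s)\le S$ for $1\le s\le T$. If $K\ge400T^2e^S$, then
$$\|\widehat O_s-O_s\|_\infty\le2\,\big(400T^2e^S\big)^{\frac{1-\alpha}{2\alpha}}K^{-\frac{1-2\alpha}{2\alpha}}.\tag{6}$$

The exponents of $K$ and $e^S$ agree with the single-truncation bound in Theorem 2 of Ref. [9]. Equation (6), however, applies to the output of the full algorithm.

## IV. Hard Circuits

We first show that the factor $T^\kappa$ reflects real error growth.

**Theorem 2.** Fix $0<\alpha<1$. There is a constant $C_\alpha$ with the following property. Let $S\ge5/(1-\alpha)$ and $0<\varepsilon\le1/10$, and let $2^m\ge K_*$ for an integer $m$. Then there are a budget $K\in(2^m,3\cdot2^m]$ and a circuit on $m+4$ qubits with
$$T\le C_\alpha\,(K/K_*)^{1/\kappa}\ln^2K\tag{7}$$
such that:

- $O_0$ is a single Pauli string;
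- $\mathcal S^\alpha(O_s)\le S$ for all $s$;
- $\|z\widetilde O_T-O_T\|>\varepsilon$ for every real $z$.

The algorithm thus fails, under any rescaling, with a budget $K\ge K_*\big(T/(C_\alpha\ln^2K)\big)^\kappa$. Letting $m\to\infty$ shows that $\kappa$ cannot be reduced in Eq. (5).

The circuit spreads the accumulated error over most of the memory. These spurious terms force the algorithm to drop genuine ones, and the new error is merged with the old. The error then grows exponentially with the number of rounds, while the exact entropy stays bounded.

We next consider larger Rényi orders. DQC1 denotes the one-clean-qubit model [14].

**Theorem 3.** Let $O_0$ be a single-qubit $Z$ operator.

(a) For every fixed $\alpha>1/2$, there is a constant $C'_\alpha$ for which the following problem is BQP-hard: estimate $\langle0^n|O_T|0^n\rangle$ to additive error $1/10$, given that $\mathcal S^\alpha(O_s)\le C'_\alpha$ for all $s$.

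(b) The following problem is DQC1-hard under polynomial-time Turing reductions: estimate a specified Pauli coefficient of $O_T$ to additive error $1/10$, given that $\mathcal S^1(O_s)\le2$ for all $s$.

Wang and Li [9] observed that $I-2|0^n\rangle\langle0^n|$ has bounded OSE for $\alpha\ge1/2$, although truncation cannot approximate it in operator norm. Part (a) uses such projectors to hide an arbitrary computation while keeping the entropy bounded after every gate.

In part (b), every $O_s$ is close to an operator with only three terms. Compressibility at each instant to a fixed accuracy is therefore not enough for simulation.

The table collects the consequences for polynomial-size circuits with $\max_s\mathcal S^\alpha(O_s)=O(\log n)$. "Polynomial" means time $\mathrm{poly}(n,1/\varepsilon)$ using Eq. (2).

| Order | Pauli coefficients of $O_T$ | $\langle0^n\vert O_T\vert0^n\rangle$ |
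|---|---|---|
| $0<\alpha<1/2$ | polynomial | polynomial |
| $\alpha=1/2$ | polynomial | open |
| $1/2<\alpha<1$ | polynomial | BQP-hard |
| $\alpha\ge1$ | DQC1-hard | BQP-hard |

## V. Conclusions and Discussions

The OSE of the exact evolution controls the complete Top-$K$ algorithm. Its worst-case budget is $K_*T^\kappa$, up to logarithmic factors. The orders $1/2$ and $1$ mark the boundaries of efficient simulation for expectation values and for Pauli coefficients respectively, unless BQP or DQC1 is classically tractable.

Several questions remain. Our hard circuits are designed gate by gate, and Trotter circuits of a fixed local Hamiltonian may accumulate error more slowly. We do not bound the OSE of any particular interacting model. We also do not claim that the power of $T$ in Eq. (6) is optimal. Finally, at exactly $\alpha=1/2$, the example of Ref. [9] defeats Top-$K$ truncation for worst-case states, but we do not know whether another classical algorithm succeeds.

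## Appendix A: Proof of Lemma 1

We may assume that a nonzero entry is dropped. Let $D$ be the set of dropped indices and put $\lambda=\max_{i\in D}|y_i|$.

Let $J$ be the set of kept indices outside $I_1$. Then $|J|\ge K-k\ge0.99K$, and $|y_i|\ge\lambda$ on $J$. By Cauchy–Schwarz,
$$\lambda|J|\le\|(y-c)_J\|_1+\|c_{J\cap I_3}\|_1+\|c_{I_2}\|_1\le2\varepsilon\sqrt{|J|}+\varepsilon\sqrt k .$$
Since $\sqrt{k/K}\le0.1$, this gives
$$\lambda<2.2\,\varepsilon/\sqrt K.\tag{A1}$$

Truncation changes the squared error by exactly
$$\sum_{i\in D}\big[c_i^2-(y_i-c_i)^2\big]=\sum_{i\in D}(2y_ic_i-y_i^2).$$
We bound the summands separately on the three sets.

- On $I_1$, the summand equals $2y_i(c_i-y_i)+y_i^2\le2\lambda|c_i-y_i|+\lambda^2$. These terms total at most $2\lambda\varepsilon\sqrt k+k\lambda^2$.
- On $I_2$, the summand is at most $2\lambda|c_i|$. These terms total at most $2\lambda\varepsilon\sqrt k$.
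- On $I_3$, the summand is at most $c_i^2$. These terms total at most $w^2$.

With $q=\sqrt{k/K}\le0.1$, Eq. (A1) bounds the sum by
$$\varepsilon^2(8.8q+4.84q^2)+w^2\le10\varepsilon^2q+w^2.\qquad\blacksquare$$

## Appendix B: Proof of Theorem 1

Put $E=e^{(1-\alpha)S}=K_*^{1-\alpha}\varepsilon^{2\alpha}$. The coefficient vector $c$ of each $O_s$, $s\ge1$, satisfies $\sum_i|c_i|^{2\alpha}\le E$. We construct a partition as in Lemma 1 with
$$w^2=\frac{\varepsilon^2}{2T},\qquad 400kT^2=100(2T)^\kappa K_*.\tag{B1}$$

*Case $\alpha\le1/2$.* Take $k=K_*$ and $\nu=\varepsilon/\sqrt{K_*}$, so that $E=K_*\nu^{2\alpha}$. Let $I_1=\{i:|c_i|>\nu\}$, let $I_2$ be its complement, and let $I_3$ be empty. Then
$$|I_1|\le E\nu^{-2\alpha}=K_*,\qquad \|c_{I_2}\|_1\le E\nu^{1-2\alpha}=\varepsilon\sqrt{K_*}.\tag{B2}$$

*Case $\alpha>1/2$.* Take
$$\nu^2=e^{-S}\Big(\frac{\varepsilon^2}{2T}\Big)^{1/(1-\alpha)},\qquad k=\frac{\varepsilon^2}{4T^2\nu^2}.$$
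Let $I_1$ be empty, let $I_2=\{i:|c_i|>\nu\}$, and let $I_3$ be the rest. Then
$$\|c_{I_3}\|_2^2\le E\nu^{2-2\alpha}=\frac{\varepsilon^2}{2T},\qquad \|c_{I_2}\|_1\le E\nu^{1-2\alpha}=\frac{\varepsilon^2}{2T\nu}=\varepsilon\sqrt k .$$
Moreover, $400kT^2=100\varepsilon^2/\nu^2=100(2T)^{1/(1-\alpha)}K_*$. So Eq. (B1) holds in both cases.

Let $e_s=\|\widetilde O_s-O_s\|$, so that $e_0=0$. Suppose $e_{s-1}^2\le\varepsilon^2(s-1)/T$. Gates preserve distances, so the error just before the $s$th truncation is $e_{s-1}\le\varepsilon$. Since $K\ge400kT^2$, Lemma 1 gives
$$e_s^2\le e_{s-1}^2+\frac{\varepsilon^2}{2T}+\frac{\varepsilon^2}{2T}\le\frac{\varepsilon^2s}{T}.$$
This proves the first bound by induction.

Neither a gate nor a truncation maps a nonzero operator to zero. Since $e_s\le1=\|O_s\|$, the angle $\varphi$ between $\widetilde O_s$ and $O_s$ is acute and satisfies $\sin\varphi\le e_s$. Hence
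$$\|\widehat O_s-O_s\|=\frac{\sin\varphi}{\cos(\varphi/2)}\le\sqrt2\,\varepsilon.\qquad\blacksquare$$

**Remarks.**

1. The proof uses only that at least $K$ terms are kept and that no dropped term exceeds a kept one. It therefore applies to bucket-based selection.
2. Suppose instead that all coefficients below $2.2\varepsilon/\sqrt K$ in magnitude are dropped. The rest of Appendix A applies unchanged, and the derivation of Eq. (A1) shows that fewer than $K$ terms survive.
3. Entropy is needed only to construct the partition. If every $O_s$ is within $\varepsilon/\sqrt{2T}$ of a $k$-term operator, taking $I_2$ empty shows that $K\ge400kT^2$ suffices.
4. Logarithmic numerical precision suffices. Use the budget for $2T$ gates, so that each truncation adds at most $\varepsilon^2/(2T)$ to the squared error. A rounding error of norm $\varepsilon/(8T)$ per gate adds less than this again.

## Appendix C: Proofs of Corollaries 1 and 2

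*Corollary 1.* Given (a), apply Theorem 1 with $M=\lceil100(2T)^\kappa e^S\rceil$ and $\varepsilon^2=(M/K)^{(1-\alpha)/\alpha}$.

Conversely, assume (b), and order the coefficients of $O_s$ by decreasing magnitude. Since $\widetilde O_s$ has at most $K$ terms,
$$\sum_{i>K}c_i^2\le(M/K)^a\qquad\text{for all }K\ge M.$$
A block of $N$ coefficients with squared norm $u$ contributes at most $N^{1-\alpha}u^\alpha$ to $\sum_i|c_i|^{2\alpha}$. Apply this to the block $i\le M$ and to the blocks $2^jM<i\le2^{j+1}M$:
$$\sum_i|c_i|^{2\alpha}\le M^{1-\alpha}\Big(1+\sum_{j\ge0}2^{j(1-\alpha-a\alpha)}\Big).$$
The series converges when $\alpha>1/(1+a)$. Hence $\mathcal S^\alpha(O_s)\le\ln M+O(1)$. $\blacksquare$

*Corollary 2.* Set $\varepsilon=(400T^2e^S/K)^{(1-\alpha)/(2\alpha)}\le1$, so that $K=400T^2K_*$.

Let $F$ be the union of the Pauli support of $\widehat O_s$ and the set $I_1$ from Eq. (B2). Then $|F|\le K+K_*$. On $F$ we use Theorem 1 and Cauchy–Schwarz, and outside $F$ we use Eq. (B2). The coefficients of $\widehat O_s-O_s$ thus have $\ell_1$ norm at most
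$$\sqrt2\,\varepsilon\sqrt{K+K_*}+\varepsilon\sqrt{K_*}\le2\varepsilon\sqrt K .$$
This bounds the operator norm and equals the right side of Eq. (6). $\blacksquare$

## Appendix D: Proof of Theorem 2

**Parameters.** Let $N_2=2^m$. Let $N_3=2^l$ be the largest power of two not exceeding
$$\begin{cases}K_*/144,&\alpha\le1/2,\\ K_*^{1-\alpha}N_2^{\alpha}/8,&\alpha>1/2.\end{cases}$$
Since $N_2\ge K_*\ge e^5>144$, we have $1\le N_3\le N_2$. Set
$$K=1+N_2+N_3,\qquad r=\sqrt{N_3/N_2},\qquad E=e^{(1-\alpha)S}\ge e^5 .$$
We must keep $\sum_P|c_P|^{2\alpha}\le E$ along the exact evolution.

**Three modes.** On three qubits, define the anticommuting strings
$$\gamma_1=X_1,\qquad\gamma_2=Z_1X_2,\qquad\gamma_3=Z_1Z_2X_3,$$
and take $O_0=\gamma_1$.

A gate generated by $i\gamma_a\gamma_b$ rotates the $(a,b)$ plane of their span. By the Euler decomposition, any element of $SO(3)$ costs three gates. These gates cause no truncation, and during them $\sum_P|c_P|^{2\alpha}\le3$.

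Whenever the exact and truncated operators lie in this span, we write them as $c,x\in\mathbb R^3$.

**A filter.** Add $m+1$ qubits with Pauli operators $Z'_j$. A gate generated by $Z_aZ'_j$ acts only on the strings descended from $\gamma_a$. If $j$ has not yet been used for that mode, the gate doubles their number. Consider the following sequence.

1. Apply the gates generated by $Z_2Z'_j$ for $j=1,\dots,m$, each with angle $\pi/4$.
2. Apply the gates generated by $Z_3Z'_j$ for $j=1,\dots,l$, each with angle $\pi/4$.
3. Apply the gate generated by $Z_3Z'_{l+1}$ with angle $\pi/6$, and then its inverse.
4. Undo steps 2 and 1.

The exact action of this sequence is the identity. Throughout it, the exact operator satisfies
$$\sum_P|c_P|^{2\alpha}\le1+|c_2|^{2\alpha}N_2^{1-\alpha}+|c_3|^{2\alpha}(2N_3)^{1-\alpha}.\tag{D1}$$

Now suppose that
$$0<|x_3|\le\min\{|x_1|,\,r|x_2|\}.\tag{D2}$$
After step 2 the truncated operator has exactly $K$ terms:

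- one of magnitude $|x_1|$;
- $N_2$ of magnitude $|x_2|/\sqrt{N_2}$;
- $N_3$ of magnitude $|x_3|/\sqrt{N_3}$.

By Eq. (D2), the last magnitude is the smallest. Each gate in step 3 creates $N_3$ new terms that are strictly smaller than all other terms, because $\sin(\pi/6)<\cos(\pi/6)$. Exactly these new terms are dropped, whatever the tie-breaking rule. Each of the two gates thus multiplies mode 3 by $\cos(\pi/6)$.

Steps 1, 2 and 4 cause no truncation. The filter therefore acts as
$$c\mapsto c,\qquad(x_1,x_2,x_3)\mapsto(x_1,x_2,\tfrac34x_3).\tag{D3}$$

For $0<\psi\le1/5$, define
$$u(\psi)=(\cos\psi\cos\xi,\ \sin\psi,\ \cos\psi\sin\xi),\qquad\xi=r\psi .$$
Every positive multiple of $u(\psi)$ satisfies Eq. (D2), since $\sin\xi\le r\psi\le r\tan\psi$.

**Creating an error.** Let $\psi_0=\frac1{10}N_2^{-(1-\alpha)/(2\alpha)}$. Rotate to $x=c=u(\psi_0)$ and apply the filter. The right side of Eq. (D1) is at most $4\le E$.

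Afterwards $x=c-\frac14c_3(0,0,1)$. The angle $\varphi$ between $x$ and $c$ is acute, and
$$\sin\varphi\ge\tfrac14c_3\sqrt{1-c_3^2}\ge\tfrac15r\psi_0\ge\tfrac1{50}N_2^{-1/(2\alpha)}.\tag{D4}$$

**Amplifying the error.** While $\varphi<2\varepsilon$, repeat the following round.

Choose $\psi,\delta\in[0,\varphi]$ with $\cos\psi\cos\delta=\cos\varphi$. Take $\delta=\psi$ if $\alpha\le1/2$, and $\delta=0$ if $\alpha>1/2$. Apply a rotation that sends
$$x/\|x\|_2\mapsto u(\psi),\qquad c\mapsto\big(\cos(\xi+\delta),\,0,\,\sin(\xi+\delta)\big).$$
Such a rotation exists because both pairs of unit vectors have inner product $\cos\varphi$. Then apply the filter.

We first check the entropy. Here $c_2=0$, so the middle term of Eq. (D1) vanishes.

- If $\alpha\le1/2$, then $|c_3|\le4\varepsilon$. The last term is at most $6\varepsilon^{2\alpha}N_3^{1-\alpha}\le E/2$.
- If $\alpha>1/2$, then $|c_3|\le2\varepsilon r$. The last term is at most $4\varepsilon^{2\alpha}N_3N_2^{-\alpha}\le E/2$.

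In both cases the right side of Eq. (D1) is at most $1+E/2\le E$.

We next check the error. By Eq. (D3), the angle of $x$ in the $(1,3)$ plane changes from $\xi$ to $\xi-\eta$, where
$$\eta=\xi-\arctan(\tfrac34\tan\xi).$$
On $[0,1/5]$, the derivative of $\arctan(\frac34\tan\xi)$ is $\frac34/(1-\frac7{16}\sin^2\xi)\le\frac45$. Hence $\xi/5\le\eta\le\xi$.

The angle between $x$ and that plane can only increase. So the new angle $\varphi'$ between $x$ and $c$ satisfies
$$0<\cos\varphi'\le\cos\psi\cos(\delta+\eta).$$
Put $L=-\ln\cos\varphi$ and $L'=-\ln\cos\varphi'$. Since $\tan t\ge t$,
$$L'\ge L+\int_\delta^{\delta+\eta}\tan t\,dt\ge L+\delta\eta+\eta^2/2 .$$
Using $t^2/2\le-\ln\cos t\le t^2$ on $[0,1/5]$, we obtain
$$L'\ge\begin{cases}(1+r/10)\,L,&\alpha\le1/2,\\(1+r^2/50)\,L,&\alpha>1/2.\end{cases}\tag{D5}$$

**Counting gates.** By the choice of $N_3$, we have $r\ge(K_*/N_2)^{1/2}/17$ in the first case and $r^2\ge(K_*/N_2)^{1-\alpha}/16$ in the second. Each round thus multiplies $L$ by at least $1+\frac1{800}(K_*/N_2)^{1/\kappa}$.

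By Eq. (D4), the initial value of $L$ is at least $N_2^{-1/\alpha}/5000$. We also have $L\le1/25$ whenever a round begins. The process therefore stops after $O_\alpha\big((N_2/K_*)^{1/\kappa}\ln N_2\big)$ rounds.

Each round uses $3+2(m+l+1)=O(\ln N_2)$ gates, which proves Eq. (7). At termination $2\varepsilon\le\varphi<\pi/2$. Every multiple of $x$ is then at distance at least $\sin2\varepsilon>\varepsilon$ from $c$. $\blacksquare$

## Appendix E: Proof of Theorem 3

In both parts, $V$ is a polynomial-size circuit on $q$ qubits. We write it as a product of Pauli rotations, as is possible for any Clifford+T circuit.

### 1. Expectation values

By monotonicity in $\alpha$, it suffices to treat $1/2<\alpha<1$. Let $m=\lceil q/(2\alpha-1)\rceil$, and call the output qubit of $V$ $a_m$. Add qubits $a_0,\dots,a_{m-1}$ and $p_1,\dots,p_m$.

Let $\Pi_j=|0\rangle\langle0|$ on $p_j$, and let $\overline\Pi_j=I-\Pi_j$. Let $F_j$ flip $a_{j-1}$ exactly when $p_j=0$ and $a_j=1$. Then
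$$F_j^\dagger Z_{a_{j-1}}F_j=Z_{a_{j-1}}(\overline\Pi_j+\Pi_jZ_{a_j}).$$

Starting from $Z_{a_0}$, conjugate by $F_1,\dots,F_m$ in that order, and then by $V$. After $F_j$, induction gives the operator
$$\sum_{i=1}^j\Pi_1\cdots\Pi_{i-1}\overline\Pi_i\,Z_{a_0}\cdots Z_{a_{i-1}}\;+\;\Pi_1\cdots\Pi_j\,Z_{a_0}\cdots Z_{a_j}.\tag{E1}$$
Different summands contain disjoint sets of Pauli strings. The $i$th summand has $2^i$ coefficients of magnitude $2^{-i}$, so it contributes $2^{-i(2\alpha-1)}$ to $\sum_P|c_P|^{2\alpha}$. The final term contributes at most $1$.

The gates of $V$ change only the final term. They replace $Z_{a_m}$ by a traceless, normalized operator on $q$ qubits. The sets of strings remain disjoint, and the final term contributes at most
$$2^{-m(2\alpha-1)}4^{q(1-\alpha)}\le1.$$
At all these times, therefore,
$$\sum_P|c_P|^{2\alpha}\le1+\frac1{2^{2\alpha-1}-1}.$$

It remains to check the times inside each $F_j$. Up to a phase, $F_j$ is a product of seven Pauli rotations. A Pauli rotation mixes disjoint pairs of coefficients, and $(u,v)\mapsto(u',v')$ satisfies
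$$|u'|^{2\alpha}+|v'|^{2\alpha}\le2^{1-\alpha}(u^2+v^2)^\alpha\le2^{1-\alpha}\big(|u|^{2\alpha}+|v|^{2\alpha}\big).$$
Each rotation thus raises $\mathcal S^\alpha$ by at most $\ln2$. The entropy is bounded by a constant after every gate.

On the all-zero state, every summand containing some $\overline\Pi_i$ vanishes. Hence
$$\langle0^n|O_T|0^n\rangle=\langle0^q|V^\dagger Z_{a_m}V|0^q\rangle .$$
Estimating this to error $1/10$ distinguishes acceptance probability at least $2/3$ from acceptance probability at most $1/3$. $\blacksquare$

### 2. Pauli coefficients

Let $A=Z_1$ and $B=V^\dagger AV$. The one-clean-qubit computation $V$ has output bias $\mu=2^{-q}\operatorname{tr}(AB)\in[-1,1]$. Estimating $\mu$ to inverse-polynomial precision therefore decides any DQC1 problem [14].

We convert $\mu$ into a rotation angle through many weak interactions with fresh registers. The idea is similar to density-matrix exponentiation [15].

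**The circuit.** Take a control qubit $0$ and $R$ registers of $q$ qubits each. Start from $O_0=Z_0$, and conjugate successively by one copy of
$$W=e^{i\tau X_0A}e^{i\tau Z_0B}e^{-i\tau X_0A}e^{-i\tau Z_0B}$$
for each register. Here $e^{\pm i\tau Z_0B}$ is implemented as $V^\dagger e^{\pm i\tau Z_0A}V$. In operator norm,
$$W=I+i\tau^2Y_0(AB+BA)+O(\tau^3).\tag{E2}$$
All implied constants in this subsection are absolute.

For an operator $\sigma$ on the control qubit, let
$$\Phi(\sigma)=2^{-q}\operatorname{tr}_{\rm register}(W^\dagger\sigma W).$$
This map is a contraction for $\|\cdot\|$. By Eq. (E2),
$$\Phi(\sigma)=\sigma-2i\tau^2\mu[Y_0,\sigma]+O(\tau^3\|\sigma\|).$$
So $\Phi$ is within $O(\tau^3)$ of a rotation by $4\tau^2\mu$ in the $Z$–$X$ plane.

No register is used twice. The part of $O_T$ that acts trivially on all registers is therefore $\Phi^R(Z_0)$. For a positive integer $\theta$ and an even integer $N$, set $\tau=1/N$ and $R=\theta N^2/4$. Then
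$$\Phi^R(Z_0)=\cos(\theta\mu)Z_0+\sin(\theta\mu)X_0+O(\theta/N).\tag{E3}$$

**The entropy.** Regard $c_P^2$ as a probability distribution over strings. Let $w_j$ be the probability that the string is nontrivial on register $j$. This probability is unchanged by gates that avoid register $j$, and by gates that act only within it. There are three cases.

- Before its block, $w_j=0$.
- During its block, the gates applied so far form a product $W'V'$. Here $\|W'-I\|_\infty=O(\tau)$, and $V'$ acts only on the register. Hence $w_j=O(\tau^2)$.
- After its block, $w_j=O(\tau^4)$, because $\|W-I\|_\infty=O(\tau^2)$.

The marginal entropy of register $j$ is at most $h(w_j)+w_jq\ln4$, where $h$ is the binary entropy. Subadditivity gives, after every gate,
$$\mathcal S^1(O_s)\le\ln4+O\!\left(\frac{\theta(q+\ln N)}{N^2}\right).$$
For a suitable $N=\mathrm{poly}(q,\theta)$, this is at most $2$, and the error in Eq. (E3) is at most $1/10$.

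The total weight outside the control qubit is $O(\theta/N^2)$. This justifies the three-term approximation mentioned in Sec. IV.

**Recovering $\mu$.** Estimates of the $Z_0$ and $X_0$ coefficients give $\cos(\theta\mu)$ and $\sin(\theta\mu)$ to error $1/5$. They determine $\theta\mu$ modulo $2\pi$ to within $\pi/6$.

Following Kitaev [16], use $\theta=1,2,4,\dots,2^J$. The estimate for $\theta=1$ is unambiguous because $|\mu|\le1$. An estimate of $2^j\mu$ within $\pi/6$ gives $2^{j+1}\mu$ within $\pi/3$, which fixes the multiple of $2\pi$ in the next estimate.

We thus obtain $\mu$ to error $2^{-J}\pi/6$. Inverse-polynomial precision requires only logarithmically many polynomial-size circuits. $\blacksquare$
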